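\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{\bf When the Algebraic Condition Identifies\\ Probabilistic Boolean Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boolean factor models, among them Boolean matrix decompositions and the DINA model of cognitive diagnosis, link $J$ binary responses to $K$ latent attributes through a binary $Q$-matrix. Lin and Xu (2026) proved that the noiseless model is identifiable exactly when $Q$ satisfies an algebraic condition. For unknown item-specific noise they gave sufficient conditions, which require a second, disjoint block of items. We prove a theorem for the DINA model that contains theirs and does not need this block. On a class of matrices that includes almost all large random designs, it makes the algebraic condition \emph{sufficient and necessary} at every noise level. As a consequence, $K+1$ items can identify $K\ge72$ attributes, which is optimal. For every $Q$ with no pure nodes and at least three items per attribute, we show that the algebraic condition characterizes local identifiability, and global identifiability at low noise. A counterexample shows that the last statement fails at general noise levels. When all items share their noise parameters, the algebraic condition is sufficient and necessary as soon as any $m$ attributes are measured by at least $m+2$ items.
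\end{abstract}

\section{Introduction}

Boolean factor models explain binary observations by binary latent variables combined through logical operations. They appear in data mining as Boolean matrix decompositions (Miettinen and Neumann, 2020), and in educational and psychiatric assessment as the DINA and DINO models (Junker and Sijtsma, 2001; Templin and Henson, 2006). Their interpretation rests on the $Q$-matrix, which records the attributes that each item requires. When this matrix is learned from data, one needs to know whether the response distribution determines it.

Most identifiability results assume \emph{pure nodes}, that is, items that require a single attribute (Chen et al., 2015; Xu and Zhang, 2016; Gu and Xu, 2019). For complete matrices, which have a pure node for every attribute, Gu and Xu (2021) found sufficient and necessary conditions under the DINA model. For incomplete but known matrices, Gu and Xu (2020) gave conditions that identify the item parameters and the grouped latent proportions.

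The closest work is that of Lin and Xu (2026), who allow $Q$ to be both unknown and incomplete. They characterize identifiability of the noiseless model by an algebraic condition. Their theorem for the DINA model is only sufficient: one block of items must satisfy the algebraic condition, and a disjoint block must satisfy a two-column condition. For common slipping and guessing parameters, they assume $J\ge2K$ or a related counting inequality. It is therefore natural to ask whether the additional items are needed, or whether the algebraic condition already suffices.

\subsection{Our Contributions}

\begin{enumerate}
\item \textbf{A sufficient and necessary condition under item-specific noise.}
Theorem~\ref{thm:main} contains the DINA theorem of Lin and Xu and lets the same items determine both $Q$ and the noise. Under a local splitting condition, which almost all large random designs satisfy, identifiability is equivalent to the algebraic condition. This gives the exact minimal test length $K+1$ for $K\ge72$. The earlier conditions need at least $K+\log_2K$ items.

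\item \textbf{The reach of the algebraic condition without pure nodes.}
Suppose that $Q$ has no pure nodes and that every attribute has at least three items. The algebraic condition then characterizes local identifiability, and global identifiability at low noise (Theorem~\ref{thm:local}). The natural conjecture that it suffices at all noise levels is false (Theorem~\ref{thm:counter}).

\item \textbf{Two-parameter models with few items.}
For common noise parameters, Theorem~\ref{thm:two} gives a sufficient and necessary condition that applies already at $J=K+2$.
\end{enumerate}

Section~\ref{sec:setup} sets up the models. Sections~\ref{sec:multi} and~\ref{sec:two} treat item-specific and common noise, and Section~\ref{sec:disc} lists what remains open. The proofs are collected in the Supplementary Material.

\medskip\noindent\textbf{Notation.}
We write $[J]=\{1,\dots,J\}$, and $F+j$ and $F-j$ for $F\cup\{j\}$ and $F\setminus\{j\}$. For $I\subseteq[J]$, the complement is $I^c$, and $Q_I$ is the submatrix with rows in $I$. We write $\bar Q\sim Q$ when two matrices differ by a permutation of columns.

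\section{Model Setup and Identifiability}\label{sec:setup}

\subsection{Probabilistic Boolean Factor Models}

Let $Q\in\{0,1\}^{J\times K}$ have no zero rows, with $K\ge2$. We identify its $k$th column with the set $C_k=\{j:q_{jk}=1\}$. Item $h$ \emph{dominates} item $j$ if every column containing $j$ also contains $h$.

Under the conjunctive operator, a subject with attribute vector $\alpha\in\{0,1\}^K$ is incapable of exactly the items in $F=\bigcup_{k:\alpha_k=0}C_k$. Thus $F$ ranges over the family $\U(Q)$ of all unions of columns, including $\varnothing$. Attribute vectors with the same $F$ cannot be distinguished, so the latent parameters are the grouped proportions $\mu=(\mu_F)_{F\in\U(Q)}$. Given $F$, the responses $R_1,\dots,R_J\in\{0,1\}$ are independent, and
\begin{equation}\label{eq:model}
\P(R_j=1\mid F)=
\begin{cases}
c_j:=1-s_j,& j\notin F,\\
g_j,& j\in F,
\end{cases}
\qquad 0\le g_j<c_j\le1 .
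\end{equation}
This is the \emph{multi-parameter}, or DINA, model. In the \emph{two-parameter} model, $s_j=s$ and $g_j=g$ for all $j$. Replacing $R$ by $1-R$ and $\alpha$ by $1-\alpha$ transfers all our results to the disjunctive operator.

\subsection{Identifiability Problem}

We follow the conventions of Lin and Xu (2026). The true parameter $\Theta=(s,g,\mu)$ has $\mu_F>0$ for all $F\in\U(Q)$. A \emph{competitor} is a pair $(\bar Q,\bar\Theta)$ in the same model that gives the same response distribution. Here $\bar Q\in\{0,1\}^{J\times K}$ is arbitrary, and $\bar\mu$ may have zero entries.

\begin{definition}
The matrix $Q$ is \emph{identifiable} if, for every $\Theta$, all competitors have $\bar Q\sim Q$. The model is \emph{jointly identifiable at} $\Theta$ if all competitors have $\bar Q\sim Q$ and $\bar\Theta=\Theta$. It is \emph{locally identifiable at} $\Theta$ if this holds for all competitors with $(\bar s,\bar g)$ in some neighborhood of $(s,g)$.
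\end{definition}

A list of subsets of $[J]$ \emph{generates} $Q$ if every column of $Q$ is a union of members of the list.

\begin{definition}[Lin and Xu, 2026]
The matrix $Q$ satisfies the \emph{algebraic condition} if $C_1,\dots,C_K$ is, up to order, the only list of at most $K$ sets that generates $Q$. It satisfies the \emph{two-column condition} if $C_l\not\subseteq C_k$ for all $k\ne l$.
\end{definition}

Equivalently, the algebraic condition says that $\U(Q)\subseteq\U(\bar Q)$ forces $\bar Q\sim Q$. It is necessary for each notion of identifiability above, since otherwise $(\bar Q,\Theta)$ is a competitor. It also implies that the columns are nonempty and satisfy the two-column condition. Indeed, an empty column could be replaced by any set, and if $\varnothing\ne C_k\subseteq C_l$, then $C_l$ could be replaced by $C_l\setminus C_k$.

\section{Identifiability for Multi-parameter Models}\label{sec:multi}

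\subsection{A Sufficient and Necessary Condition}

The following condition concerns only those pairs of attributes that the items outside $I$ fail to separate. Given the partition, it can be checked in polynomial time.

\begin{definition}[Splitting condition]\label{def:split}
The matrix $Q$ \emph{splits on} $I\subseteq[J]$ if $I$ has a partition $I_1\cup I_2$ with the following property. Whenever $k\ne l$ and $C_l\setminus C_k\subseteq I$, for both $a=1$ and $a=2$,
\begin{enumerate}
\item[(i)] the set $I_a\cap(C_l\setminus C_k)$ contains at least two items, and
\item[(ii)] no single item of $I\cap C_k$ dominates all the items of this set.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Consider the DINA model. Suppose that, for some $I\subseteq[J]$, the submatrix $Q_I$ satisfies the algebraic condition and $Q$ splits on $I$. Then $Q$ is identifiable. Moreover, the model is jointly identifiable at every $\Theta$ if and only if every column of $Q$ has at least three ones.
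\end{theorem}

\begin{remark}
Theorem 7 of Lin and Xu (2026) assumes that $Q_I$ satisfies the algebraic condition and $Q_{I^c}$ the two-column condition. It concludes that $Q$ is identifiable, and that three ones per column suffice for joint identifiability. Under their assumption no pair has $C_l\setminus C_k\subseteq I$, so the splitting condition is vacuous. Theorem~\ref{thm:main} therefore contains their result. For complete matrices, the conditions of Gu and Xu (2021) remain the sharp ones, and Theorem~\ref{thm:main} does not cover all of their cases.
\end{remark}

Theorem~\ref{thm:main} also allows $I=[J]$. In that case every column has at least four ones, and we obtain a characterization.

\begin{corollary}\label{cor:iff}
Suppose that $Q$ splits on $[J]$. Under the DINA model, $Q$ is identifiable if and only if the model is jointly identifiable at every $\Theta$, and both hold if and only if $Q$ satisfies the algebraic condition.
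\end{corollary}

Part (ii) of the splitting condition follows from part (i) when no two distinct $q$-vectors are comparable, for example when all items require the same number of attributes. The condition is also typical of large designs.

\begin{proposition}\label{prop:random}
Let the entries of $Q$ be independent $\operatorname{Bernoulli}(\pi)$ variables, with $\pi\in(0,1)$ fixed. If $J,K\to\infty$ with $\log J=o(K)$ and $\log K=o(J)$, then $Q$ splits on $[J]$ with probability tending to one.
\end{proposition}

\subsection{Minimal Test Length}

A block satisfying the algebraic condition has at least $K$ rows, and a block with distinct columns has at least $\log_2K$ rows. The conditions of Gu and Xu (2021) and Theorem 7 of Lin and Xu (2026) therefore both require $J\ge K+\log_2K$. In fact one extra item is enough.

\begin{theorem}\label{thm:length}
For every $K\ge72$, the smallest $J$ for which some $J\times K$ matrix makes the DINA model jointly identifiable at every $\Theta$ is $K+1$.
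\end{theorem}

\begin{example}\label{ex:cyclic}
Index the items by $\mathbb Z_{K+1}$, and let attribute $k\in[K]$ be required by the items in $k+\{0,3,10,21,22,27,36\}$. For $K\ge72$ this design attains the bound in Theorem~\ref{thm:length}. It has no pure nodes.
\end{example}

\subsection{General Matrices without Pure Nodes}

We now drop the splitting condition.

\begin{theorem}\label{thm:local}
Consider the DINA model. Suppose that $Q$ has no pure nodes and at least three ones in every column, and fix $\mu$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $Q$ satisfies the algebraic condition.
\item[\textup{(ii)}] The model is locally identifiable at $(s,g,\mu)$ for every $(s,g)$.
\item[\textup{(iii)}] There is $\epsilon>0$ such that the model is jointly identifiable at $(s,g,\mu)$ whenever all $s_j$ and $g_j$ are less than $\epsilon$.
\end{enumerate}
\end{theorem}

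The absence of pure nodes is used in an essential way. The matrix with rows $(1,0)$, $(0,1)$, $(1,1)$, $(1,1)$ satisfies the algebraic condition and has three ones per column, but its item parameters are not identifiable (Gu and Xu, 2019). For a known latent structure, Stefanutti et al.\ (2012) and Heller (2017) study local identifiability through the Jacobian. Our proof starts from the same first-order equations and solves them combinatorially.

One might expect the restriction to low noise in (iii) to be removable. It is not.

\begin{theorem}\label{thm:counter}
For every $K\ge183$ there is a $(K+1)\times K$ matrix $Q$ that is not identifiable under the DINA model, although it satisfies the algebraic condition, has at least seven ones in every row and column, and satisfies Definition~\ref{def:split}\textup{(i)} with $I=[J]$. The competitor can be chosen with $\bar Q$ complete and all grouped proportions positive.
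\end{theorem}

In particular, Definition~\ref{def:split}(ii) cannot be omitted from Theorem~\ref{thm:main} or Corollary~\ref{cor:iff}.

\section{Identifiability for Two-parameter Models}\label{sec:two}

\begin{theorem}\label{thm:two}
Consider the two-parameter model. Suppose that there is a set $W$ of $K+1$ items such that any $m\ge1$ columns contained in $W$ together cover at least $m+2$ items. Then $Q$ is identifiable if and only if the model is jointly identifiable at every $\Theta$, and both hold if and only if $Q$ satisfies the algebraic condition. Such a set $W$ exists in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] for every $m\in[K]$, any $m$ attributes are together measured by at least $m+2$ items;
\item[\textup{(b)}] $2^J>2^K|\U(Q)|$.
\end{enumerate}
\end{theorem}

Case (b) is the conjunctive case of Theorem 5 of Lin and Xu (2026). In case (a), $m+2$ cannot be lowered to $m+1$. Their Proposition 4 shows that two stacked identity matrices are not jointly identifiable at every $\Theta$. On the other hand, if no column is a singleton, the algebraic condition itself forces $m+1$ items, since otherwise the $m$ columns could be replaced by singletons.

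\begin{example}
Let $Q$ be the $6\times4$ matrix whose rows are the six vectors with two ones. It satisfies the algebraic condition (Lin and Xu, 2026, Example 4). Any $m=1,2,3,4$ attributes are measured by $3,5,6,6$ items, so case (a) applies and the two-parameter model is jointly identifiable. Case (b) does not apply, because $|\U(Q)|=12$. Theorem~\ref{thm:local} also covers this matrix.
\end{example}

\section{Discussion}\label{sec:disc}

For a large class of designs, unknown noise imposes no requirement beyond the one needed in the noiseless model. The SAT algorithm of Lin and Xu (2026) then decides identifiability of the DINA model itself.

We have not characterized identifiability for every $Q$ at every noise level. Theorem~\ref{thm:counter} shows that such a characterization must go beyond the algebraic condition, even without pure nodes. We also do not know whether one item can replace two in Definition~\ref{def:split}(i). In the two-parameter model, the general case in which some $m$ attributes are measured by only $m+1$ items remains open. Finally, we have not optimized the constants $72$ and $183$.

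\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}
\noindent\hspace*{-1.5em}Chen, Y., Liu, J., Xu, G., and Ying, Z. (2015). Statistical analysis of $Q$-matrix based diagnostic classification models. \emph{J. Amer. Statist. Assoc.} 110, 850--866.

Gu, Y. and Xu, G. (2019). The sufficient and necessary condition for the identifiability and estimability of the DINA model. \emph{Psychometrika} 84, 468--483.

Gu, Y. and Xu, G. (2020). Partial identifiability of restricted latent class models. \emph{Ann. Statist.} 48, 2082--2107.

Gu, Y. and Xu, G. (2021). Sufficient and necessary conditions for the identifiability of the $Q$-matrix. \emph{Statist. Sinica} 31, 449--472.

Heller, J. (2017). Identifiability in probabilistic knowledge structures. \emph{J. Math. Psych.} 77, 46--57.

Junker, B. W. and Sijtsma, K. (2001). Cognitive assessment models with few assumptions, and connections with nonparametric item response theory. \emph{Appl. Psychol. Meas.} 25, 258--272.

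Kushilevitz, E. and Nisan, N. (1997). \emph{Communication Complexity}. Cambridge University Press.

Lin, M. and Xu, G. (2026). Characterizing identifiability in Boolean factor models. arXiv:2610.02682.

Miettinen, P. and Neumann, S. (2020). Recent developments in Boolean matrix factorization. arXiv:2012.03127.

Seymour, P. D. (1974). On the two-colouring of hypergraphs. \emph{Quart. J. Math. Oxford} 25, 303--312.

Stefanutti, L., Heller, J., Anselmi, P., and Robusto, E. (2012). Assessing the local identifiability of probabilistic knowledge structures. \emph{Behav. Res. Methods} 44, 1197--1211.

Templin, J. L. and Henson, R. A. (2006). Measurement of psychological disorders using cognitive diagnosis models. \emph{Psychol. Methods} 11, 287--305.

Xu, G. and Zhang, S. (2016). Identifiability of diagnostic classification models. \emph{Psychometrika} 81, 625--649.
\par
\endgroup

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
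\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Auxiliary lemmas}

Fix $(Q,\Theta)$ and a competitor with columns $\bar C_1,\dots,\bar C_K$, and let $\E$ denote expectation under their common response distribution. Since $\mu_\varnothing>0$ and every item lies in a column, $g_j<\E R_j<c_j$. Also $\bar g_j\le\E R_j\le\bar c_j$. Hence
\begin{equation}\label{eq:sign}
\bar g_j<c_j,\qquad g_j<\bar c_j .
\end{equation}
Extend $\mu$ and $\bar\mu$ by zero to all subsets of $[J]$. The response distribution is $(\bigotimes_jM_j)\mu$, where
$M_j=\left(\begin{smallmatrix}c_j&g_j\\1-c_j&1-g_j\end{smallmatrix}\right)$ is invertible and its columns correspond to $j\notin F$ and $j\in F$. Equality of the two distributions is therefore equivalent to
\begin{equation}\label{eq:transfer}
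\bar\mu=\Bigl(\bigotimes_{j=1}^J B_j\Bigr)\mu,\qquad
B_j:=\bar M_j^{-1}M_j=\begin{pmatrix}1-\sigma_j&\gamma_j\\ \sigma_j&1-\gamma_j\end{pmatrix}.
\end{equation}
The last form holds because the columns of $B_j$ sum to one. In particular, $(\bar s,\bar g)=(s,g)$ implies $\bar\mu=\mu$ and $\U(Q)\subseteq\U(\bar Q)$.

Shifting responses by true and competing item parameters is a device of Xu and Zhang (2016). Lemma~\ref{lem:cover} is a variant of the anchor argument in the proof of Theorem 7 of Lin and Xu (2026).

\begin{lemma}\label{lem:vanish}
Let $j\notin T$, and suppose that every competitor column containing $j$ meets $T$. Then, for every function $\phi$ of the responses outside $T+j$,
\[
\E\Bigl[(\bar c_j-R_j)\prod_{i\in T}(R_i-\bar g_i)\,\phi\Bigr]=0 .
\]
\end{lemma}

\begin{proof}
Condition on the competitor's latent set $\bar F$ and use conditional independence. If $j\notin\bar F$, the first factor has mean zero. If $j\in\bar F$, then $\bar F$ contains a column through $j$. It therefore contains some $i\in T$, whose factor has mean zero.
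\end{proof}

Let $X=\{j:\bar g_j\ne g_j\}$.

\begin{lemma}\label{lem:cover}
Let $j$ and $e$ be distinct items of $C_k$, and let $B\subseteq[J]\setminus C_k$ meet $C_l$ for every $l\ne k$. Then some competitor column $\bar C$ satisfies
\[
j\in\bar C\subseteq\{j,e\}\cup(C_k\setminus X)\cup(B\cap X).
\]
\end{lemma}

\begin{proof}
Let $T$ be the complement of the set on the right. If no such column exists, Lemma~\ref{lem:vanish} applies with $\phi=(c_e-R_e)\prod_{i\in B\cap X}(R_i-g_i)$. We evaluate the same expectation under the true model.

Since $B\setminus X\subseteq T$, the product contains $R_i-g_i$ for every $i\in B$. A set $F\in\U(Q)$ thus contributes only if $e\in F$ and $F\cap B=\varnothing$, which forces $F=C_k$. The expectation equals
\[
\mu_{C_k}(\bar c_j-g_j)(c_e-g_e)\prod_{i\in T\cap C_k}(g_i-\bar g_i)\prod_{i\in T\setminus C_k}(c_i-\bar g_i)\prod_{i\in B\cap X}(c_i-g_i).
\]
This is nonzero by \eqref{eq:sign} and $T\cap C_k\subseteq X$, a contradiction.
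\end{proof}

\section{Proofs of results in Section~\ref{sec:multi}}

\subsection{Proof of Theorem~\ref{thm:main}}

The idea is to convert the competitor's columns into a list of at most $K$ sets that generates $Q_I$.

Call $C\cap I$ the \emph{trace} of $C$. The traces of the true columns are nonempty and pairwise incomparable. The splitting condition gives, for $k\ne l$,
\begin{equation}\label{eq:split}
C_l\setminus C_k\ \text{ meets $I^c$, or has at least two items in each of $I_1$ and $I_2$.}
\end{equation}
Exchanging $k$ and $l$ shows that the same alternative holds for $C_k$ itself. In particular, $|C_k|\ge2$.

Put $X_I=X\cap I$ and $X_a=X\cap I_a$. A competitor column $\bar C$ is \emph{private} to $j\in X_a$ if $\bar C\cap X_a=\{j\}$. Competitor columns are counted with multiplicity.

\medskip\noindent\textbf{Step 1: private columns.}
Let $j\in X_a$ and $b=3-a$. Take any $k$ with $j\in C_k$, and any $Z\subseteq X_b$ with $|Z|\le1$. By \eqref{eq:split}, the set $A=(I^c\cup I_b)\setminus Z$ meets $C_k$ and every $C_l\setminus C_k$ with $l\neq k$. Apply Lemma~\ref{lem:cover} with $e\in A\cap C_k$ and $B=A\setminus C_k$. It gives a column $\bar C$ that is private to $j$, misses $Z$, and satisfies $\bar C\setminus X\subseteq C_k$.

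Call $j$ \emph{solitary} if it has exactly one private column, and let $P_j$ be the trace of that column. The same column is then obtained for every $k$ and $Z$, so
\begin{equation}\label{eq:solitary}
P_j\cap X=\{j\},\qquad P_j\subseteq C_k\ \text{ whenever } j\in C_k .
\end{equation}
Thus every item of $P_j$ dominates $j$.

\medskip\noindent\textbf{Step 2: a generating list for $Q_I$.}
Let $u$ be the number of solitary items, and $m_a$ the number of other items in $X_a$. By symmetry assume $m_1\ge m_2$. Form a list $\mathcal P$ consisting of
\begin{enumerate}
\item[(a)] $P_j$ for every solitary $j$;
\item[(b)] $\{j\}$ for every other $j\in X_I$;
\item[(c)] $(\bar C\cap I)\setminus X$ for every competitor column $\bar C$ that misses $X_1$ and is not the private column of a solitary item.
\end{enumerate}
Let $r$ be the number of columns used in (c). The nonsolitary items of $X_1$ have at least $2m_1$ private columns in total. These are distinct from the columns in (c), and by \eqref{eq:solitary} from the $u$ columns in (a). Hence $u+2m_1+r\le K$, and $\mathcal P$ has $u+m_1+m_2+r\le K$ members.

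We claim that every $h\in C_k\cap I$ lies in a member of $\mathcal P$ contained in $C_k$. If $h\in X$, use (a) or (b). Suppose that $h\notin X$. Let $B$ consist of the items outside $C_k$ that either lie in $I^c$, or lie in $I_2$ and are not dominated by $h$. By Definition~\ref{def:split}(ii), $B$ meets every $C_l$ with $l\ne k$. By \eqref{eq:split}, we may choose $e\in(C_k-h)\cap(I^c\cup I_2)$. Lemma~\ref{lem:cover} gives a column $\bar C\ni h$ with
\[
\bar C\setminus X\subseteq C_k,\qquad \bar C\cap X\subseteq B+e .
\]
In particular, $\bar C$ misses $X_1$. If it is used in (c), the claim follows. Otherwise it is the private column of a solitary item $j$. Then $h\in P_j$ dominates $j$, so $j\notin B$. Hence $j=e\in C_k$, and \eqref{eq:solitary} gives $h\in P_j\subseteq C_k$. This proves the claim.

By the algebraic condition, $\mathcal P$ is the list of true traces. Each member of $\mathcal P$ contains at most one item of $X$, so $|C_l\cap X_I|\le1$ for all $l$. With \eqref{eq:split}, this gives
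\begin{equation}\label{eq:key}
C_l\not\subseteq C_k\cup X_I\qquad(k\ne l).
\end{equation}

\medskip\noindent\textbf{Step 3: identification of $Q$.}
Let $j,e$ be distinct items of $C_k$. By \eqref{eq:key}, Lemma~\ref{lem:cover} applies with $B=[J]\setminus(C_k\cup X_I)$. It gives a competitor column through $j$ whose trace lies in $C_k$. So the competitor's traces generate $Q_I$, and after relabeling, $\bar C_k\cap I=C_k\cap I$ for all $k$. Since the traces are incomparable, the column just found is $\bar C_k$. As $j$ was arbitrary, $C_k\subseteq\bar C_k$ for all $k$.

Now apply Lemma~\ref{lem:cover} with $B=I\setminus C_k$. For some $l$,
\[
C_l\subseteq\bar C_l\subseteq\{j,e\}\cup(C_k\setminus X)\cup(X_I\setminus C_k).
\]
By \eqref{eq:key}, $l=k$. Since $\bar C_k\cap I\subseteq C_k$, we obtain
\begin{equation}\label{eq:final}
C_k\subseteq\bar C_k\subseteq\{j,e\}\cup(C_k\setminus X)\subseteq C_k .
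\end{equation}
Therefore $\bar Q\sim Q$.

\medskip\noindent\textbf{Step 4: the remaining parameters.}
Suppose that all columns have at least three items. By \eqref{eq:final}, $C_k\cap X\subseteq\{j,e\}$ for every pair $j,e$ in $C_k$. Hence $X=\varnothing$, that is, $\bar g=g$. No column is a singleton, so Lemma~\ref{lem:vanish} applies with $T=[J]-j$. Under the true model only $F=\varnothing$ contributes, and
\[
\mu_\varnothing(\bar c_j-c_j)\prod_{i\ne j}(c_i-g_i)=0 .
\]
Thus $\bar s=s$, and $\bar\mu=\mu$ by \eqref{eq:transfer}.

Conversely, suppose that $C_k=\{i,j\}$. For each $l\ne k$, the set $C_k\setminus C_l$ meets $I$, and by \eqref{eq:split} it also meets $I^c$. So $i$ and $j$ lie in no other column. Let $\alpha$ be uniform on $\{0,1\}^K$, and let all slipping and guessing parameters equal $1/4$. Then $(R_i,R_j)$ is independent of the other responses. Its law is determined by the means $(c_i+g_i)/2$ and $(c_j+g_j)/2$ and the covariance $(c_i-g_i)(c_j-g_j)/4$. Keep the means fixed, and multiply $c_i-g_i$ by $t$ and $c_j-g_j$ by $1/t$. For $t\neq1$ near $1$, this gives a competitor with $\bar\Theta\ne\Theta$. \qed

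\subsection{Proof of Proposition~\ref{prop:random}}

Put $\rho=\pi(1-\pi)$, and divide $[J]$ into two halves. Some item dominates another with probability at most $J^2(1-\rho)^K$. Some half contains fewer than two items of some $C_l\setminus C_k$ with probability at most $2K^2J(1-\rho)^{\lfloor J/2\rfloor-1}$. Both bounds tend to zero. Outside these two events, $Q$ has no zero row and splits on $[J]$. \qed

\subsection{Proof of Theorem~\ref{thm:length}}

Let $A=\{0,3,10,21,22,27,36\}$ and $n\ge73$. Call the elements of $\mathbb Z_n$ \emph{points} and the $n$ translates of $A$ \emph{lines}. Every point lies on seven lines. The positive differences of elements of $A$ are the $21$ distinct numbers
\[
1,3,5,6,7,9,10,11,12,14,15,17,18,19,21,22,24,26,27,33,36 .
\]
Since $n\ge73$, two distinct lines share at most one point.

Represent the points by $0,\dots,n-1$, and let $I_1$ and $I_2$ be the even and the odd points. The elements of $A$ alternate in parity. Reduction modulo $n$ cuts a line into at most two alternating runs of total length seven, so each line has at least three points of each parity. Consequently,
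\begin{equation}\label{eq:parity}
|I_a\cap(L\setminus L')|\ge2\qquad\text{for distinct lines $L,L'$ and $a=1,2$.}
\end{equation}

\begin{lemma}\label{lem:lines}
Let $\mathcal L$ be a set of lines, and let $\mathcal P$ be a list of at most $|\mathcal L|$ sets of points that generates $\mathcal L$. Then either $\mathcal P=\mathcal L$, or $|\mathcal L|=n$ and $\mathcal P$ consists of the $n$ singletons.
\end{lemma}

\begin{proof}
Counting incidences shows that $m\ge1$ lines cover at least $m$ points. If equality holds, these lines include every line through a covered point. Since $x$ and $x+1$ are always collinear, this forces $m=n$.

Call a member of $\mathcal P$ \emph{large} if it has at least two points. A large member lies in at most one line. Let $\mathcal L'$ consist of the lines in $\mathcal L$ that contain no large member. All their points are singleton members, so
\[
|\mathcal L|\ge|\mathcal P|\ge|\mathcal L|-|\mathcal L'|+\Bigl|\bigcup\mathcal L'\Bigr| .
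\]
If $\mathcal L'\ne\varnothing$, then $|\mathcal L'|=n$, and $\mathcal P$ consists of the singletons. If $\mathcal L'=\varnothing$, then $\mathcal P$ consists of exactly one large member in each line, and each line equals its member.
\end{proof}

Take $n=K+1$, and let the columns of $Q$ be all lines but one, as in Example~\ref{ex:cyclic}. The algebraic condition holds by Lemma~\ref{lem:lines}. Every item lies in at least six columns, and two items share at most one, so no item dominates another. By \eqref{eq:parity}, $Q$ splits on $[J]$, and Corollary~\ref{cor:iff} gives joint identifiability.

If $J\le K$, a noiseless model whose columns include all $J$ singletons can produce any response distribution. Joint identifiability then fails at every $\Theta$ with $(s,g)\ne0$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

Both (ii) and (iii) imply (i), because the algebraic condition is necessary. Assume (i), and write $\U=\U(Q)$. No nonempty proper subset of a column belongs to $\U$, and no set of size one or two does.

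\medskip\noindent\textbf{Step 1: reduction to linear equations.}
Suppose that (ii) or (iii) fails. Then there is a sequence of true parameters with the fixed $\mu$, and of competitors that are not equivalent to them. We claim that $B_j$ tends to the identity for every $j$. This is clear if (ii) fails, since then $(\bar s,\bar g)\to(s,g)$.

If (iii) fails, then $(s,g)\to0$, so the law of $\{j:R_j=0\}$ tends to $\mu$. Under the competitor, the conditional probability of $R_j=1$ given the other responses lies in $[\bar g_j,\bar c_j]$. Given that all other responses equal one, this probability tends to $1$, because $\mu_\varnothing>0=\mu_{\{j\}}$. Now take a column $C\ni j$. Given that the other responses vanish exactly on $C-j$, the probability tends to $0$, because $\mu_C>0=\mu_{C-j}$. Hence $(\bar s,\bar g)\to0$, and the claim follows.

By \eqref{eq:transfer}, $\bar\mu\to\mu$. Eventually $\U\subseteq\U(\bar Q)$, so $\bar Q\sim Q$ and $\bar\mu_V=0$ for all $V\notin\U$. The competitor is not equivalent to the true parameter, so $\eta=\max_j\max\{|\sigma_j|,|\gamma_j|\}$ is positive. Divide the equations $\bar\mu_V=0$ by $\eta$. Terms with two or more off-diagonal factors vanish in the limit. Along a subsequence, $(\sigma,\gamma)/\eta$ converges to a nonzero vector, again written $(\sigma,\gamma)$, with
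\begin{equation}\label{eq:linear}
\sum_{j\in V}\sigma_j\mu_{V-j}+\sum_{j\notin V}\gamma_j\mu_{V+j}=0\qquad(V\notin\U).
\end{equation}
Taking $V=\{j\}$ gives $\sigma_j=0$ for all $j$. Hence $S=\{j:\gamma_j\ne0\}$ is nonempty. Taking $V=C-j$ gives an exchange property:
\begin{equation}\label{eq:exchange}
\text{for each column $C$ and $j\in C\cap S$, some $i\in S\setminus C$ has $C-j+i\in\U$.}
\end{equation}

\medskip\noindent\textbf{Step 2: no column has two items in $S$.}
Otherwise, choose such a column of minimal size, and write it as $G+j+j'$ with distinct $j,j'\in S\setminus G$. Form a graph on $S\setminus G$ by joining distinct $a$ and $b$ when $G+a+b$ is a column.

For an edge $\{a,b\}$, property \eqref{eq:exchange} gives $i\in S$ outside $G+a+b$ with $G+b+i\in\U$. Take a column $C'$ with $b\in C'\subseteq G+b+i$. It contains $i$, since it is not a proper subset of $G+a+b$. By minimality, $C'=G+b+i$. So every endpoint of an edge has degree at least two, and the graph contains a cycle.

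Replace the columns of this cycle by the equally many sets $G+a$, where $a$ runs over its vertices. The new list generates $Q$ and contains a set that is not a column. This contradicts (i).

\medskip\noindent\textbf{Step 3: counting.}
Let $m$ columns meet $S$. Each has the form $G+j$ with $j\in S$ and $G\cap S=\varnothing$, and we call $G$ a \emph{stem}. Since there are no pure nodes, $|S|\le m/2$.

Call a stem \emph{irreducible} if it is not a union of strictly smaller stems. Let $G$ be irreducible, with $G+j$ a column. By \eqref{eq:exchange}, $G+i\in\U$ for some $i\in S-j$. Every column inside $G+i$ contains $i$, since otherwise it would be a proper subset of $G+j$. The stems of these columns have union $G$, so one of them equals $G$. Thus $G$ is the stem of at least two columns, and there are at most $m/2$ irreducible stems.

Replace the $m$ columns by the irreducible stems and the singletons $\{j\}$, $j\in S$. The new list has at most $K$ members, generates $Q$, and contains a singleton. This contradicts (i). \qed

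\subsection{Proof of Theorem~\ref{thm:counter}}

\noindent\textbf{The matrix.}
Use the lines defined above, with $n=K\ge183$. For each $a\in A$, choose a line $N_a\ne A$ through $a$. Put $O=\bigcup_{a\in A}N_a$ and $S=\mathbb Z_n\setminus O$. The items are the $n$ points and one further item $h$. The columns of $Q$ are the seven lines $N_a$, and the sets $L+h$ for all other lines $L$. Every row and column has at least seven ones, and Definition~\ref{def:split}(i) follows from \eqref{eq:parity}.

Let $\mathcal P$ be a list of at most $n$ sets that generates $Q$. By Lemma~\ref{lem:lines}, deleting $h$ from its members gives either the $n$ lines or the $n$ singletons. In the first case each column contains only one member, and therefore equals it. In the second case, for each $a\in A$, the unique member containing $a$ is needed for $N_a$ and so omits $h$. Then the column $A+h$ is not generated, which is impossible. Hence $Q$ satisfies the algebraic condition.

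\medskip\noindent\textbf{The competitor.}
Let $\bar Q$ have the $n$ columns $\{o\}$ for $o\in O$ and $\{j,h\}$ for $j\in S$. It is complete, $\bar Q\nsim Q$, and
\[
\U(\bar Q)=\{V:\ h\in V\text{ if and only if }V\cap S\ne\varnothing\}.
\]
The set $O$ lies within the residues of $-36,\dots,72$, so $S$ contains $73,\dots,146$. Put $i=110$. All lines through $i$ lie in $S$, and the line $A+73$ lies in $S-i$. For a small $\delta>0$, choose the item parameters as follows.
\[
\begin{array}{c|cccc}
\text{item}& h& i& j\in S-i& o\in O\\ \hline
(c,g)&(1,0)&(1,0)&(1,\tfrac12)&(\tfrac12+\delta,\tfrac12-\delta)\\[2pt]
(\bar c,\bar g)&(1,0)&(1,\tfrac13)&(1,0)&(1,0)
\end{array}
\]
In \eqref{eq:transfer}, $B_h$ is the identity. For $j\in S$ we have $\sigma_j=0$, with $\gamma_i=-1/2$ and $\gamma_j=1/2$ for $j\ne i$. The matrix $\bigotimes_{o\in O}B_o$ has positive entries $\pi_\delta(w\mid u)$, indexed by $w,u\subseteq O$, and these tend to $2^{-|O|}$ as $\delta\to0$.

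It remains to choose $\mu$ so that the vector $\bar\mu$ defined by \eqref{eq:transfer} is positive on $\U(\bar Q)$ and zero elsewhere. Its entries automatically sum to one.

\medskip\noindent\textbf{The proportions.}
Take $\mu_F$ proportional to $2^{|F\cap S|}\omega_F$, with weights $\omega_F>0$. A set in $\U(Q)$ that omits $h$ is contained in $O$. So for $V\not\ni h$, the entry $\bar\mu_V$ is positive if $V\subseteq O$ and zero otherwise, as required.

For $u\subseteq O$ and $U\subseteq S$, define
\[
\U_u=\{F\in\U(Q):h\in F,\ F\cap O=u\},\qquad
f_u(U)=\sum_{F\in\U_u,\ F\supseteq U}\omega_F\,\varepsilon(F\setminus U),
\]
where $\varepsilon(Z)=-1$ if $i\in Z$ and $\varepsilon(Z)=1$ otherwise. For $w\subseteq O$, equation \eqref{eq:transfer} reads
\[
\bar\mu_{w\cup U+h}=\kappa_U\sum_{u\subseteq O}\pi_\delta(w\mid u)f_u(U),
\]
where $\kappa_U>0$ is $\prod_{j\in U}2(1-\gamma_j)$ times the normalizing constant of $\mu$. It therefore suffices to find weights with
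\begin{equation}\label{eq:weights}
f_u(\varnothing)=0\ \text{ for all }u,\qquad \sum_uf_u(U)>0\ \text{ for all }U\ne\varnothing,
\end{equation}
and then to take $\delta$ small.

Every nonempty $\U_u$ contains both a set with $i$ and a set without $i$. To see this, write one of its members as a union of columns. We may add a column through $i$. Alternatively, we may remove all columns through $i$ and add the column of the line $A+73$. Neither operation changes the intersection with $O$, and both retain $h$. So there are positive weights satisfying the equalities in \eqref{eq:weights}.

Let $L$ and $L'$ be two lines through $i$, and let $\Omega$ be the set of all items. The four sets
\[
\Omega-i,\qquad \Omega,\qquad (O\cup L)+h,\qquad (O\cup L')+h
\]
belong to $\U_O$. For the first, note that every point other than $i$ lies on a line avoiding $i$. Increase their weights by $3t,t,t,t$, respectively, with $t>0$. This leaves every $f_u(\varnothing)$ unchanged. If $i\in U$, it increases $f_O(U)$ by at least $t$. If $\varnothing\ne U\subseteq S-i$, then $U$ is contained in at most one of $L$ and $L'$, so $f_O(U)$ increases by at least $3t-t-t=t$. For large $t$, all of \eqref{eq:weights} holds. \qed

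\section{Proofs of results in Section~\ref{sec:two}}

The next lemma adapts the linear-algebra method of Seymour (1974) for two-coloring hypergraphs, using two kernel vectors in place of one. We then use it in a fooling-set argument, as in communication complexity (Kushilevitz and Nisan, 1997).

\begin{lemma}\label{lem:tournament}
Let $\mathcal H$ be a list of subsets of a finite set $W$, any $m\ge1$ of which cover at least $m+2$ elements. Then there are sets $T_j\subseteq W-j$, for $j\in W$, such that no $T_j+j$ contains a member of $\mathcal H$, and for distinct $j,t\in W$, either $t\in T_j$ or $j\in T_t$.
\end{lemma}

\begin{proof}
Let $M$ be an $\mathcal H\times W$ matrix with $M_{Ct}>0$ for $t\in C$ and $M_{Ct}=0$ otherwise. By Hall's theorem, for any distinct $j,t$, the list $\mathcal H$ has distinct representatives in $W\setminus\{j,t\}$. Hence, for generic positive entries, $M$ has full row rank after any two columns are deleted. Any two coordinates of a vector in $\ker M$ can therefore be prescribed arbitrarily. It follows that, for generic $w,w'\in\ker M$, the numbers
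\[
a_{jt}=w_jw'_t-w_tw'_j=-a_{tj}
\]
are nonzero for all $j\ne t$. Put $T_j=\{t:a_{jt}<0\}$. The second assertion follows from antisymmetry.

The vector $(a_{jt})_{t\in W}$ lies in $\ker M$, so $\sum_{t\in C}M_{Ct}a_{jt}=0$ for every $C\in\mathcal H$. The terms with $t\ne j$ are nonzero, and $|C|\ge3$. Hence some $t\in C$ has $a_{jt}>0$, and this $t$ lies outside $T_j+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We show that every competitor has $(\bar s,\bar g)=(s,g)$. Then $\bar\mu=\mu$ by \eqref{eq:transfer}, and the stated equivalences follow.

Suppose that $\bar s\ne s$. Apply Lemma~\ref{lem:tournament} to the columns contained in $W$. For $j\in W$, no true column lies in $T_j+j$. So only $F=\varnothing$ contributes to
\[
\E\Bigl[(\bar c-R_j)\prod_{i\in T_j}(R_i-\bar g)\prod_{i\notin T_j+j}(R_i-g)\Bigr]
=\mu_\varnothing(\bar c-c)(c-\bar g)^{|T_j|}(c-g)^{J-1-|T_j|},
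\]
which is nonzero by \eqref{eq:sign}. By Lemma~\ref{lem:vanish}, some competitor column $D_j$ contains $j$ and misses $T_j$. If $t\in T_j$, then $t\in D_t\setminus D_j$. The $K+1$ columns $D_j$ are therefore distinct, which is impossible. Hence $\bar s=s$.

Suppose next that $\bar g\ne g$. Put $g_*=\min\{g,\bar g\}$, and consider
\[
\E\Bigl[(c-R_j)\prod_{i\ne j}(R_i-g_*)\Bigr].
\]
In both models $j$ lies in the latent set with positive probability, because $\E R_j<c$. In the model with the larger guessing parameter, the expectation is therefore positive. In the other model, it is a multiple of the probability that the latent set equals $\{j\}$. So all $J$ singletons are columns of that model, contradicting $J\ge K+1$. Hence $\bar g=g$.

In case (a), $J\ge K+2$, and any $K+1$ items can serve as $W$. In case (b), let $Z$ be a minimal set of items meeting every nonempty column. Each $z\in Z$ has a column that meets $Z$ only in $z$, so $|\U(Q)|\ge2^{|Z|}$. Thus $J-|Z|>K$. There is also no empty column to consider when $Q$ satisfies the algebraic condition, and any $K+1$ items outside $Z$ then form a set $W$ containing no column. If $Q$ has an empty column, the algebraic condition and both notions of identifiability fail, so the equivalences hold trivially; the hypothesis on $W$ is understood to concern nonempty columns.
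\end{proof}

\end{document}
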